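# Jack characters, maps, and Newton's identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Śniady proved that the top-degree part of the *Jack character* $\mathrm{Ch}_n$ is a sum over oriented bicolored maps. We give a short elementary proof: when the rows of the Young diagram are stretched, both sides become Newton's expression for a power sum, evaluated at the shifted elementary symmetric polynomials.

## 1 The top degree of Jack characters deserves a second look since...

This note gives a new proof of the main result of Czyżewska-Jankowska and Śniady [3, Theorem 4.1], in the sharper form stated in Śniady's full paper [14].

### 1.1 ...it takes little to define it.

We work with functions on Young diagrams with values in $\mathbb Q[A,A^{-1}]$, and we put $\gamma=A^{-1}-A$. The box in column $j$ and row $i$ has *content* $c=Aj-A^{-1}i$. For $r\ge1$ and a partition $\mu$, let
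$$T_r(\lambda)=r\sum_{\square\in\lambda}c(\square)^{r-1},\qquad T_\mu=\prod_iT_{\mu_i}.$$
The space $\mathscr P_d$ of *polynomial functions of degree at most $d$* is the $\mathbb Q$-span of the products $\gamma^aT_\mu$ with $a+|\mu|+\ell(\mu)\le d$.

*Definition* 1.1. For $n\geq 1$, the Jack character $\mathrm{Ch}_n$ is the function which vanishes on all diagrams with fewer than $n$ boxes and has the form
$$\mathrm{Ch}_n=T_n+\sum_{\substack{a+|\mu|+\ell(\mu)\le n+1\\ |\mu|<n}}t_{a,\mu}\,\gamma^aT_\mu,\qquad t_{a,\mu}\in\mathbb Q.\tag{1.1}$$

This is [3, Definition 1.2] with the content polynomials expanded into monomials. The condition $|\mu|<n$ excludes no product other than $T_n$ itself. For example,
$$\mathrm{Ch}_3=T_3+\tfrac92\gamma T_2+\left(6\gamma^2+\tfrac32\right)T_1-\tfrac32T_1^2 .$$

Suppose that $\lambda$ consists of $h_i\geq 1$ rows of length $w_i$ for $i=1,\dots,L$, where $w_1\ge\dots\ge w_L\ge0$. Its *Stanley coordinates* are $p_i=-h_i/A$ and $q_i=Aw_i$. We call a function $F$ *homogeneous of degree $d$* if, for each $L$, its values are given by a homogeneous polynomial $F(\gamma;p;q)$ of degree $d$ with rational coefficients, its *Stanley polynomial*.

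We shall see in Section 3 that $\mathrm{Ch}_n$ is, in a unique way, a sum of homogeneous functions $\mathrm{Ch}_n^{[d]}$ of degrees $d\le n+1$. The *top-degree part* is $\mathrm{Ch}_n^{\mathrm{top}}=\mathrm{Ch}_n^{[n+1]}$.

### 1.2 ...it counts maps, and this has been hard to prove.

Theorem 4.1 below expresses $\mathrm{Ch}_n^{\mathrm{top}}$ as a sum over maps. The proof in [3, 14] has three substantial steps.

1. A criterion for linear combinations of bipartite graphs shows that the sum over maps is a polynomial function.
2. The top degree is characterized by finite differences in the row lengths. These differences lead out of the set of Young diagrams. The functions must therefore be symmetrized, and an algebra of *row functions* is built to control the resulting corrections.
3. A sign-reversing involution on maps shows that the sum satisfies this characterization.

A bijection [4] converts the result into a sum over non-oriented one-face maps. Later, Ben Dali and Dołęga [2] obtained a formula for the entire Jack character in terms of weighted non-oriented maps. Their theorem goes much further, and its proof requires a long analysis of commutation relations between differential operators. We use none of these results.

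### 1.3 ...it is a power sum in disguise.

Let $Q_n$ be the *Newton polynomials*, defined by
$$\log\Big(1+\sum_{k\ge1}y_kt^k\Big)=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,Q_n(y_1,\dots,y_n)\,t^n.\tag{1.2}$$
Newton's identities say that $Q_n(e_1,\dots,e_n)=\sum_i x_i^n$, where the $e_k$ are the elementary symmetric polynomials.

Multiply all row lengths of a diagram by $A^{-2}$ and let $A\to0$. This limit retains all the information about the top degree. **We show that the character and the sum over maps have the same limit $Q_n(e_1^*,\dots,e_n^*)$**, where the $e_k^*$ are the shifted elementary polynomials. For maps this is a direct count (Proposition 2.2). For the character it follows by comparing lowest-order terms (Lemma 3.3). In particular, we never have to check that the sum over maps is a polynomial function.

Several ingredients are borrowed. The polynomials $e_k^*$ are due to Okounkov and Olshanski [13]. The sign cancellation in Lemma 2.1 is of the kind used by Féray and Śniady [7]; compare also the formulas for shifted Schur functions in [1]. The functionals $T_r$ and $S_r$ appear, with indices shifted by one, in [14]. So does the idea of combining finite differences with an extreme power of $A$. The characterization of Jack characters by shifted symmetry, leading term and vanishing is due to Féray (see [2]). Newton's formulas are also used by Thibon [15], to compute operators whose eigenvalues are Jack characters.

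## 2 Maps and shifted elementary polynomials

### 2.1 Maps as pairs of permutations

A *map* is a connected graph with white and black vertices, $\mathcal V=\mathcal V_\circ\sqcup\mathcal V_\bullet$, cellularly embedded in a closed oriented surface. Each edge joins vertices of different colors, and one edge is the root. There is no restriction on the number of faces.

A pair $(\sigma_\circ,\sigma_\bullet)$ of permutations of $[n]=\{1,\dots,n\}$ defines a bicolored graph with edge set $[n]$. Its white vertices are the cycles of $\sigma_\circ$ and its black vertices are the cycles of $\sigma_\bullet$. Reading the edges around each vertex identifies edge-labeled maps with the pairs which generate a transitive group [9].

Give the root the label $n$. Each map with $n$ edges then corresponds to exactly $(n-1)!$ transitive pairs, because a permutation which fixes $n$ and commutes with a transitive pair is the identity.

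### 2.2 The sum over maps

An *embedding* of a bicolored graph $G$ into $\lambda$ assigns a column to each white vertex and a row to each black vertex, so that every edge determines a box of $\lambda$. Injectivity is not required. We write $\mathrm{emb}_G(\lambda)$ for the number of embeddings and set
$$\mathfrak N_G=A^{|\mathcal V_\circ|}(-A)^{-|\mathcal V_\bullet|}\,\mathrm{emb}_G,\qquad W_n=-\sum_M\gamma^{\,n+1-|\mathcal V(M)|}\,\mathfrak N_M .$$
Here and below $M$ runs over the maps with $n$ edges. The exponent of $\gamma$ is nonnegative since $M$ is connected.

Sort the embeddings according to the block of rows $\kappa(b)\in[L]$ which receives each black vertex $b$. This gives
$$\mathfrak N_M=\sum_{\kappa\colon\mathcal V_\bullet\to[L]}\ \prod_{b\in\mathcal V_\bullet}p_{\kappa(b)}\prod_{v\in\mathcal V_\circ}q_{\max\{\kappa(b)\,:\,b\text{ adjacent to }v\}}.\tag{2.1}$$
Hence $W_n$ is homogeneous of degree $n+1$.

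### 2.3 Shifted elementary polynomials

A polynomial in $x_1,\dots,x_N$ is *shifted symmetric* if it is symmetric in the variables $x_i-i$. Put
$$e_k^*(x)=\sum_{1\le i_1<\dots<i_k\le N}(x_{i_1}+k-1)(x_{i_2}+k-2)\cdots(x_{i_{k-1}}+1)\,x_{i_k},\qquad e^*_\mu=\prod_ie^*_{\mu_i}.\tag{2.2}$$

These polynomials are shifted symmetric, that is, invariant under each substitution $(x_i,x_{i+1})\mapsto(x_{i+1}-1,x_i+1)$. Indeed, a term of $e_k^*$ which involves both variables does so through an invariant factor $(x_i+a+1)(x_{i+1}+a)$. The terms which involve exactly one of them pair up to give invariant factors $(x_i+a)+(x_{i+1}+a)$.

The leading homogeneous part of $e^*_\mu$ is $e_\mu$. By the fundamental theorem on symmetric polynomials, for $N\ge n$ the $e^*_\mu$ with $|\mu|\le n$ form a basis of the shifted symmetric polynomials of degree at most $n$.

### 2.4 Counting is easy without connectivity

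**Lemma 2.1.** *For every Young diagram $x=(x_1\ge\dots\ge x_N\ge0)$ and every $k\geq 1$,*
$$\sum_{\sigma_\circ,\sigma_\bullet\in\mathfrak S_k}\operatorname{sgn}(\sigma_\bullet)\,\mathrm{emb}_{\sigma_\circ,\sigma_\bullet}(x)=k!\,e_k^*(x).$$

*Proof.* An embedding is a placement of the edges $1,\dots,k$ in boxes of $x$ such that $\sigma_\circ$ preserves columns and $\sigma_\bullet$ preserves rows. Fix the placement and $\sigma_\circ$. Then $\sigma_\bullet$ runs over a product of symmetric groups, one for each row. The sum of its signs is $1$ if the edges lie in distinct rows, and $0$ otherwise.

So choose rows $i_1<\dots<i_k$ and one of the $k!$ ways to distribute the edges among them. We build the placement and $\sigma_\circ$ together, treating the rows in the order $i_k,\dots,i_1$. The edge in row $i_j$ has two options.

- It starts a new cycle of $\sigma_\circ$, in any of $x_{i_j}$ columns.
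- It is inserted into a cycle right after one of the $k-j$ earlier edges, and takes the column of that edge. The required box exists, because the earlier rows are not longer than row $i_j$.

Every configuration arises exactly once, so there are $\prod_j(x_{i_j}+k-j)$ of them. $\square$

**Proposition 2.2.** *For every Young diagram $x$ with at most $N$ rows,*
$$-\sum_M(-1)^{|\mathcal V_\bullet(M)|}\,\mathrm{emb}_M(x)=Q_n\big(e_1^*(x),\dots,e_n^*(x)\big).$$

*Proof.* The summand in Lemma 2.1 is multiplicative over the orbits of $\langle\sigma_\circ,\sigma_\bullet\rangle$. The exponential formula and Section 2.1 give
$$\log\Big(1+\sum_{k\geq1}e_k^*(x)t^k\Big)=\sum_{n\ge1}\frac{t^n}{n!}\sum_{\substack{\sigma_\circ,\sigma_\bullet\in\mathfrak S_n\\ \text{transitive}}}\operatorname{sgn}(\sigma_\bullet)\,\mathrm{emb}_{\sigma_\circ,\sigma_\bullet}(x)=\sum_{n\ge1}\frac{t^n}{n}\sum_M(-1)^{n-|\mathcal V_\bullet|}\,\mathrm{emb}_M(x).$$
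Now compare with (1.2). $\square$

## 3 Towards the proof: diagrams with long rows

### 3.1 Stretching loses nothing

Let $F$ be homogeneous of degree $d$. On the diagram $\lambda$ with heights $h$ and widths $w$, homogeneity gives
$$A^dF(\lambda)=F(1-A^2;-h;A^2w).\tag{3.1}$$
For a diagram $x$ and a positive integer $s$, write $sx=(sx_1,sx_2,\dots)$. If $x$ has heights $h$ and widths $w$, then (3.1) shows that
$$\overline F(x):=\lim_{s\to\infty}\Big(A^dF(sx)\Big)\Big|_{A=s^{-1/2}}=F(1;-h;w).\tag{3.2}$$
Taking $h=(1,\dots,1)$, we see that on diagrams with at most $N$ rows $\overline F$ is a polynomial in $x_1,\dots,x_N$.

**Lemma 3.1.** *If $F$ is homogeneous and $\overline F$ vanishes on all diagrams, then the Stanley polynomials of $F$ are zero, and so $F=0$.*

*Proof.* The numbers $h_i$ and $w_i-w_{i+1}$ (with $w_{L+1}=0$) can be arbitrary positive integers. Thus $F(1;-h;w)$ is the zero polynomial. A homogeneous polynomial is determined by its restriction to $\gamma=1$. $\square$

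It follows that decompositions into homogeneous functions are unique. Indeed, if $F_0+\dots+F_d=0$ with $F_j$ homogeneous of degree $j$, then multiplying by $A^d$ and stretching gives $\overline{F_d}=0$, so $F_d=0$.

### 3.2 Integrals instead of sums

View the box in column $j$ and row $i$ as the square $[j-1,j]\times[i-1,i]$, and let
$$S_r(\lambda)=r\iint_\lambda(AX-A^{-1}Y)^{r-1}\,dX\,dY,\qquad S_\mu=\prod_iS_{\mu_i}.$$

**Lemma 3.2.**

*(a) The function $S_r$ is homogeneous of degree $r+1$. The polynomial $\overline S_r(x_1,\dots,x_N)$ is shifted symmetric with leading part $\sum_ix_i^r$. If $\lambda$ has at most $N$ rows, then $A^{r+1}S_r(\lambda)=\overline S_r(A^2\lambda)$.*

*(b) Replacing $T$ by $S$ changes neither the space $\mathscr P_d$ nor the set of functions of the form (1.1).*

*Proof.* (a) Put $P_i=p_1+\dots+p_i$. Integrating over $X$ and substituting $V=-Y/A$ gives
$$S_r=-\sum_i\int_{P_{i-1}}^{P_i}\big[(q_i+V)^r-V^r\big]\,dV,\qquad\text{so}\qquad \overline S_r(x)=\sum_{i=1}^N\int_0^1\big[(x_i-i+v)^r-(v-i)^r\big]\,dv .$$
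This proves the first two claims. The third follows from (3.1), since this Stanley polynomial does not involve $\gamma$.

(b) A box of content $c$ contributes $r\int_0^1\!\int_0^1(c-Au+A^{-1}v)^{r-1}\,du\,dv$ to $S_r$. The moment $\int_0^1\!\int_0^1(-Au+A^{-1}v)^k\,du\,dv$ is a symmetric polynomial of degree $k$ in $-A$ and $A^{-1}$. These two quantities have sum $\gamma$ and product $-1$, so the moment is a polynomial in $\gamma$ of degree at most $k$.

By the binomial theorem, $S_r-T_r$ is a rational linear combination of the $\gamma^aT_{r'}$ with $r'<r$ and $a+r'\le r$. By induction on $r$, the same holds with $S$ and $T$ exchanged. Substituting these relations into a product increases neither $|\mu|$ nor $a+|\mu|+\ell(\mu)$. $\square$

We may therefore write
$$\mathrm{Ch}_n=S_n+\sum_{\substack{a+|\mu|+\ell(\mu)\le n+1\\ |\mu|<n}}s_{a,\mu}\,\gamma^aS_\mu,\qquad s_{a,\mu}\in\mathbb Q.\tag{3.3}$$
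The product $\gamma^aS_\mu$ is homogeneous of degree $a+|\mu|+\ell(\mu)$, and its limit (3.2) is $\overline S_\mu=\prod_i\overline S_{\mu_i}$. Collecting the terms of degree $d$ gives the component $\mathrm{Ch}_n^{[d]}\in\mathscr P_d$.

### 3.3 What remains of the vanishing on small diagrams?

As $A\to0$, the points $A^2\lambda$ with $|\lambda|<n$ collide at the origin. They leave behind a zero of high order.

**Lemma 3.3.** *Let $N\ge n$. Let $\Phi(A;x)\in\mathbb Q[A,x_1,\dots,x_N]$ be shifted symmetric and of degree at most $n$ in $x$. Suppose that $\Phi(A;A^2\lambda)=0$ for all diagrams with $|\lambda|<n$. Then*
$$\Phi(0;x)=\sum_{|\mu|=n}c_\mu\, e^*_\mu(x),$$
*where $\sum_{|\mu|=n} c_\mu e_\mu$ is the homogeneous part of degree $n$ of $\Phi(0;x)$. In particular, if $\Phi(0;x)$ has degree less than $n$, then it is zero.*

*Proof.* Write $f=\Phi(0;x)=\sum_{|\mu|\le n}c_\mu e^*_\mu$. We must show that $c_\mu=0$ for $|\mu|<n$.

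Change variables by $x_i=u_i+u_{i+1}+\dots+u_N$, and give $u_j$ the *weight* $j$. For a diagram, $u_j$ is the number of columns of height $j$. Thus every $m\in\mathbb Z_{\ge0}^N$ is the $u$-vector of a diagram, and its size $\sum_jjm_j$ is the weight of the monomial $u^m$.

*Step 1: $f$ has no monomials of weight less than $n$.* Let $\Psi(A;u)$ denote $\Phi$ in the new variables, and let $\sum_jjm_j<n$. The difference quotient
$$\varepsilon^{-(m_1+\dots+m_N)}\sum_{0\le m'\le m}\ \prod_j(-1)^{m_j-m'_j}\binom{m_j}{m'_j}\cdot\Psi(A;\varepsilon m')$$
is a polynomial in $A$ and $\varepsilon$, equal to $\partial_u^m\Psi(A;0)$ at $\varepsilon=0$. For $\varepsilon=A^2$ every summand vanishes, since each $m'$ describes a diagram with fewer than $n$ boxes. Letting $A\to0$ gives $\partial_u^m\Psi(0;0)=0$, so $u^m$ does not occur in $f$.

*Step 2: the lowest term of $e^*_\mu$.* In (2.2) the last factor $x_{i_k}$ involves only variables of weight at least $i_k$. We have $i_k\ge k$, with equality only for $(i_1,\dots,i_k)=(1,\dots,k)$. Hence $e_k^*=(k-1)!\,u_k+(\text{higher weight})$, and
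$$e^*_\mu=\prod_i(\mu_i-1)!\,u_{\mu_i}+(\text{terms of weight greater than }|\mu|).$$

If $f\neq0$, choose $\mu$ of minimal size with $c_\mu\ne0$. By Step 2, the monomial $\prod_iu_{\mu_i}$ occurs in $f$ with the nonzero coefficient $c_\mu\prod_i(\mu_i-1)!$. By Step 1, $|\mu|\ge n$. $\square$

## 4 The main result: the top degree counts oriented maps

**Theorem 4.1** (Śniady [14]; [3, Theorem 4.1]). *For every $n\ge1$,*
$$\mathrm{Ch}_n^{\mathrm{top}}=-\sum_M\gamma^{\,n+1-|\mathcal V(M)|}\,\mathfrak N_M,$$
*where $M$ ranges over all rooted, connected, oriented, bicolored maps with $n$ edges. Moreover, $\mathrm{Ch}_n-\mathrm{Ch}_n^{\mathrm{top}}\in\mathscr P_{n-1}$.*

*Proof.* Fix $N\ge n$. By (3.3) and Lemma 3.2(a), for diagrams with at most $N$ rows we have $A^{n+1}\mathrm{Ch}_n(\lambda)=\Phi(A;A^2\lambda)$, where
$$\Phi(A;x)=\overline S_n(x)+\sum_{a,\mu}s_{a,\mu}\,A^{\,n+1-a-|\mu|-\ell(\mu)}\,(1-A^2)^a\,\overline S_\mu(x).\tag{4.1}$$
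This polynomial satisfies the hypotheses of Lemma 3.3. Its part of degree $n$ in $x$ is $\sum_ix_i^n=Q_n(e_1,\dots,e_n)$, and its expansion in $A$ begins
$$\Phi=\overline{\mathrm{Ch}_n^{\mathrm{top}}}+A\,\overline{\mathrm{Ch}_n^{[n]}}+O(A^2).$$
Lemma 3.3 therefore gives
$$\overline{\mathrm{Ch}_n^{\mathrm{top}}}=Q_n(e_1^*,\dots,e_n^*).\tag{4.2}$$

On the side of maps, stretching replaces each column by $s$ copies, so $\mathrm{emb}_M(sx)=s^{|\mathcal V_\circ|}\,\mathrm{emb}_M(x)$. By (3.2) and Proposition 2.2,
$$\overline{W_n}=-\sum_M(-1)^{|\mathcal V_\bullet|}\,\mathrm{emb}_M=Q_n(e_1^*,\dots,e_n^*).$$
Since $N$ is arbitrary, Lemma 3.1 yields $\mathrm{Ch}_n^{\mathrm{top}}=W_n$.

Finally, the polynomial $\big(\Phi(A;x)-\Phi(-A;x)\big)/(2A)$ also satisfies the hypotheses of Lemma 3.3, and its degree in $x$ is less than $n$. Its value at $A=0$, which is $\overline{\mathrm{Ch}_n^{[n]}}$, is therefore zero. By Lemma 3.1, $\mathrm{Ch}_n^{[n]}=0$. The remaining components lie in $\mathscr P_{n-1}$. $\square$

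By (2.1), it follows that the Stanley polynomials of $-\mathrm{Ch}_n^{\mathrm{top}}$ have nonnegative integer coefficients.

*Example* 4.2. On diagrams with two rows, $e_1^*=x_1+x_2$, $e_2^*=(x_1+1)x_2$ and $e_3^*=0$. For $n=3$, the right-hand side of (4.2) is
$$(e_1^*)^3-3e_1^*e_2^*+3e_3^*=x_1^3+x_2^3-3x_1x_2-3x_2^2 .$$
This agrees with the top-degree part of the Stanley polynomial of $\mathrm{Ch}_3$ in [3, (1.5)] at $\gamma=1$, $p=(-1,-1)$, $q=(x_1,x_2)$.

## 5 Back to Jack polynomials

The proof is now complete for the characters as defined in [3]. A reader who starts from the Jack polynomials $J^{(\alpha)}_\lambda$ also needs to know that their coefficients satisfy Definition 1.1. In [14] this is derived from the polynomiality theorem and the degree bounds of Dołęga and Féray [5]. Lemma 3.3 lets us dispense with that input as well.

Put $\alpha=A^2$. For $n=1$ the character is $|\lambda|=T_1$, so let $n\ge2$. With $\mathsf p_k$ denoting the power sums, define
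$$C_n(\lambda)=nA^{1-n}\,\big[\mathsf p_n\mathsf p_1^{|\lambda|-n}\big]J^{(\alpha)}_\lambda$$
for $|\lambda|\ge n$, and $C_n(\lambda)=0$ otherwise. We use three classical facts.

- **(K1)** On diagrams with at most $N$ rows, $A^{n+1}C_n(\lambda)$ is a polynomial in $\lambda_1,\dots,\lambda_N$ over $\mathbb Q(\alpha)$. It is symmetric in the variables $\alpha\lambda_i-i$, and its leading part is $\sum_i(\alpha\lambda_i)^n$ [10, Section 3, Theorem and Proposition 2].
- **(K2)** The coefficients $[\mathsf p_\rho]J_\lambda^{(\alpha)}$ lie in $\mathbb Q[\alpha]$ [8].
- **(K3)** For the transposed diagram $\lambda'$ we have $[\mathsf p_\rho]J^{(\alpha)}_{\lambda'}=(-\alpha)^{|\rho|-\ell(\rho)}[\mathsf p_\rho]J^{(1/\alpha)}_{\lambda}$ [11, Chapter VI, §10]. Thus $C_n$ is invariant under $(A,\lambda)\mapsto(-A^{-1},\lambda')$.

As in [6], the decisive point is to exclude a pole at $\alpha=0$. The interpolation step which precedes it also appears in [12].

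**Proposition 5.1.** *$C_n$ is the unique function which satisfies Definition 1.1.*

*Proof.* For $N\ge n$, the $\overline S_\mu$ with $|\mu|\le n$ form a basis of the shifted symmetric polynomials of degree at most $n$, since their leading parts are the power sums $\mathsf p_\mu$. By (K1),
$$A^{n+1}C_n(\lambda)=\Phi(\alpha\lambda),\qquad\Phi=\overline S_n+\sum_{|\mu|<n}a_\mu(\alpha)\,\overline S_\mu,\qquad a_\mu\in\mathbb Q(\alpha).$$
Setting the last variable to zero shows that the $a_\mu$ do not depend on $N$.

Diagrams are Zariski dense in $\mathbb Q^N$. The coefficients of the polynomial $\lambda\mapsto\Phi(\alpha\lambda)$ are therefore rational linear combinations of finitely many of its values. By (K2), it follows that $a_\mu\in\mathbb Q[\alpha,\alpha^{-1}]$.

Suppose that some $a_\mu$ has a pole at $0$, and let $k>0$ be the largest order of such a pole. Then $A^{2k}\Phi$ satisfies the hypotheses of Lemma 3.3, while its value at $A=0$ is nonzero and of degree less than $n$. This is impossible, so $a_\mu\in\mathbb Q[\alpha]$.

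By Lemma 3.2(a),
$$C_n=S_n+\sum_{|\mu|<n}b_\mu(A)\,S_\mu,\qquad b_\mu=A^{-d_\mu}a_\mu(A^2),\qquad d_\mu=n+1-|\mu|-\ell(\mu).$$
The same lemma shows that these $S_\mu$ are linearly independent over $\mathbb Q(A)$. By their definition they are invariant under $(A,\lambda)\mapsto(-A^{-1},\lambda')$. Hence (K3) gives $b_\mu(-A^{-1})=b_\mu(A)$.

A nonzero Laurent polynomial with this symmetry has extreme exponents $-k$ and $k$ for some $k\ge0$. Subtracting multiples of $\gamma^k,\gamma^{k-1},\dots$ shows that it is a polynomial in $\gamma$ of degree $k$. For $b_\mu\neq 0$ we have $k\le d_\mu$, because $a_\mu$ is a polynomial. So $C_n$ has the form (3.3), and by Lemma 3.2(b) it has the form (1.1).

For uniqueness, suppose that two different functions satisfy Definition 1.1. For large $N$, the difference of their polynomials (4.1) is nonzero and of degree less than $n$ in $x$. Dividing it by the largest possible power of $A$ contradicts Lemma 3.3. $\square$

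## 6 Outlook: one more power of $A$?

We have used only the coefficients of $A^0$ and $A^1$ in (4.1). The next homogeneous part, $\mathrm{Ch}_n^{[n-1]}$, enters at order $A^2$, where the difference quotients of Lemma 3.3 acquire their first correction. We do not know whether this correction can be organized into a comparably simple count of maps.
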